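\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{{\varepsilon}}
\def\p{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\I}{\infty}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\LR}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{On the exact lifespan for the wave equation with a cubic convolution and critically decaying data in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
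\maketitle

\begin{abstract}
We study $\p_t^2u-\Delta u=(|x|^{-2}*u^2)u$ in three space dimensions, for data of size $\e$ with the critical decay rate $3/2$. For positive data, Tanaka and Wakasa showed that $\e^2\log T(\e)$ stays between two positive constants, where $T(\e)$ is the lifespan. We prove that this quantity converges for positive, asymptotically homogeneous data, with no symmetry assumption. The limit is the existence time of an ordinary differential equation in $C(S^2)$. For radial data we remove the sign condition: every nonzero critical tail causes blow-up, and the limit is given by an explicit integral unless the tail lies on one exceptional line. On that line the formula fails for generic data.
\end{abstract}

\section{Introduction}

This paper concerns small solutions of the Cauchy problem
\begin{equation}\label{IVP}
\begin{cases}
\p_t^2u-\Delta u=(V*u^2)u,&(x,t)\in\R^3\times[0,T),\\
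u(x,0)=\e u_0(x),\quad \p_tu(x,0)=\e u_1(x),&x\in\R^3,
\end{cases}
\end{equation}
where $V(x)=|x|^{-2}$ and the convolution is taken in $x$. The data belong to the Banach space $Y$ of pairs $(u_0,u_1)\in C^1(\R^3)\times C(\R^3)$ with finite norm
\[
\sup_x\{\LR{x}^{3/2}|u_0|+\LR{x}^{5/2}(|\nabla u_0|+|u_1|)\},\qquad \LR{x}=1+|x|.
\]
Wave equations with such a nonlinearity go back to Menzala and Strauss \cite{MS}.

We first recall the situation for the power nonlinearity $|u|^p$. In three dimensions the critical exponent is $1+\sqrt2$, by John \cite{J79}. Below it, Lindblad \cite{L} proved that the suitably normalized lifespan has a limit as $\e\to0$. At the critical exponent his rescaling argument does not apply, and the known results determine $\log T(\e)$ up to a constant factor; see \cite{TaW} and its references. For quasilinear equations, exact constants come from a reduced equation in a slow time, as in John \cite{J87}, H\"ormander \cite{Ho} and Alinhac \cite{A}.

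We return to the convolution, with the potential $|x|^{-\ga}$. Hidano \cite{Hi} proved small data scattering for $2<\ga<5/2$ and blow-up for $0<\ga<2$. For data with decay rate $\ka$, scaling singles out $\ka=(5-\ga)/2$. Tsutaya \cite{T03} proved blow-up below this rate, and global existence above it when $2<\ga<3$. For $\ga=2$, Kubo \cite{K} proved global existence for $3/2<\ka<2$ and conjectured blow-up for $\ka=3/2$. According to \cite{ITW}, a blow-up result in this case was reported by Karageorgis and Tsutaya. Tanaka and Wakasa \cite{TW} proved the conjecture in the quantitative form
\begin{equation}\label{old}
\exp(c\e^{-2})\le T(\e)\le\exp(C\e^{-2}).
\end{equation}
Their lower bound holds for all data in $Y$. Their upper bound holds for $u_0=0$ and positive $u_1$ with $u_1\ge B\LR{x}^{-5/2}$ for $|x|\ge1$. To our knowledge \eqref{old} is the best result so far. Our aim is to find the limit of $\e^2\log T(\e)$, and to decide whether positivity is needed.

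\begin{definition}[Solution, Lifespan, Tail]
A solution on $[0,T)$ is a continuous function $u$ which satisfies the integral equation \eqref{IE} and for which $\LR{x}^{3/2}u$ is bounded on $\R^3\times[0,T']$ for all $T'<T$. The lifespan $T(\e)$ is the supremum of such $T$.

The data have the tail $(f,g)\in C^1(S^2)\times C(S^2)$ if, with $\phi_0=|x|^{-3/2}f(x/|x|)$ and $\phi_1=|x|^{-5/2}g(x/|x|)$,
\[
|x|^{3/2}|u_0-\phi_0|+|x|^{5/2}(|\nabla(u_0-\phi_0)|+|u_1-\phi_1|)\to0\quad(|x|\to\I).
\]
\end{definition}

Let $U^0$ be the free wave with data $(\phi_0,\phi_1)$, and let $L$ be the Duhamel operator. For $m\in C(S^2)$ put
\[
W_m(x,t)=\int_{S^2}\frac{m(\om)}{|x-t\om|^2}\,d\om,\qquad K_mU=L(W_mU).
\]
The operator $K_m$ acts on a Banach space $\cH$, defined in Section 2, of functions which are homogeneous of degree $-3/2$ and have limits
\[
c_\pm[U](\om)=\lim_{r\to\I}rU(r\om,r\pm1).
\]
Let $\cO\subset C(S^2)$ be the open set of those $m$ for which $K_m$ has spectral radius less than $1$, and put $U_m=(I-K_m)^{-1}U^0$ for $m\in\cO$. Our \emph{reduced equation} is
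\begin{equation}\label{ODE}
\frac{dm}{d\tau}=\Phi(m):=c_+[U_m]^2+c_-[U_m]^2,\qquad m(0)=0.
\end{equation}
We denote by $\tau_*=\tau_*(f,g)\in(0,\I]$ the maximal existence time of its solution $m(\tau)$ in $\cO$.

\begin{thm}[Lower bound of the lifespan]\label{thm1}
For all data with the tail $(f,g)$,
\[
\liminf_{\e\to0}\e^2\log T(\e)\ge\tau_*.
\]
\end{thm}

\begin{thm}[Exact lifespan for positive data]\label{thm2}
Let $u_0=0$ and $u_1\ge0$, and let the data have the tail $(0,g)$ with $g>0$. Then $\tau_*<\I$ and
\begin{equation}\label{main}
\lim_{\e\to0}\e^2\log T(\e)=\tau_*.
\end{equation}
\end{thm}

The tail of radial data is a pair of constants $(A,B)$. On $[0,\pi/2]$ put
\[
p(\theta)=\frac1{2\sin\theta}\log\frac{1+\sin\theta}{1-\sin\theta},
\]
and for $M\ge0$ let $h_M$ and $k_M$ solve
\begin{equation}\label{hk}
h''+\tfrac14h=-Mph,\qquad k''+\tfrac14k=Mpk
\end{equation}
with $(h,h')(0)=(0,1)$ and $(k,k')(0)=(A,B)$. Let $M_*$ be the first positive zero of $M\mapsto h_M'(\pi/2)$. It is an absolute constant.

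\begin{thm}[Radial data of arbitrary sign]\label{thm3}
Let the data be radial, with the tail $(A,B)\ne(0,0)$. Then $\limsup_{\e\to0}\e^2\log T(\e)<\I$, and
\begin{equation}\label{formula}
\tau_*=\frac1{2\pi}\int_0^{M_*}\frac{(h_M')^2}{(k_Mh_M')^2+(k_M'h_M)^2}\bigg|_{\theta=\pi/2}dM.
\end{equation}
\begin{itemize}
\item[(i)] If $k_{M_*}'(\pi/2)\ne0$, then \eqref{main} holds.
\item[(ii)] If $k_{M_*}'(\pi/2)=0$, then $\limsup_{\e\to0}\e^2\log T(\e)>\tau_*$ for a dense $G_\de$ subset, in the topology of $Y$, of the radial data with this tail.
\end{itemize}
\end{thm}

\begin{rem}
Case (ii) is a single line in the $(A,B)$-plane, and it is not the line $A=0$. Thus we know exactly for which tails \eqref{main} holds for all radial data. In particular, \eqref{main} cannot hold without some hypothesis. For data which are neither radial nor as in Theorem \ref{thm2}, we do not determine the limit. For them we have Theorem \ref{thm1}, and the upper bound in \eqref{old} under the hypothesis of Proposition \ref{ext}.
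\end{rem}

\begin{rem}
Theorem \ref{thm2} gives the best constants in \eqref{old} for $u_0=0$, even if there is no tail. Let $\tau_0$ be \eqref{formula} for $(A,B)=(0,1)$. If $\limsup|x|^{5/2}|u_1|\le B$, then $\liminf\e^2\log T(\e)\ge\tau_0/B^2$. If $u_1\ge0$ and $\liminf|x|^{5/2}u_1\ge B>0$, then $\limsup\e^2\log T(\e)\le\tau_0/B^2$. To see this, compare the Picard iterates with those for $\max\{|u_1|,B\LR{x}^{-5/2}\}$ and $\min\{u_1,B\LR{x}^{-5/2}\}$.
\end{rem}

We now explain the ideas. The weighted $L^\I$ setting is that of \cite{K,T14,TW}, and the logarithmic growth of $V*u^2$ is the key observation of \cite{TW}. We identify its leading term. Each dyadic range of $|t-|x||$ carries an $L^2$ mass of order $\e^2$. At time $t=\exp(\tau/\e^2)$ the accumulated mass is of order one, and almost all of it lies in a thin shell around $|x|=t$. If its angular density is $m$, then $V*u^2\approx W_m$. Hence $u\approx\e U_m$, and the radiation field of $U_m$, in the sense of Friedlander \cite{F}, adds mass to the shell. This is \eqref{ODE}. The use of a slow time follows \cite{J87,Ho}.

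The reduced equation breaks down when $I-K_m$ ceases to be invertible. This is a resonance of the kind that governs the asymptotics of linear waves in \cite{BVW}. The main difficulty is to show that $u$ itself blows up at the same slow time. For positive data we use iteration in the spirit of \cite{J79}. A comparison with rotated profiles shows that the growth of $\Phi(m)$ cannot be confined to a small set of directions. For radial data we show that the resonant mode forces a sign on $u$ inside the light cone, and that the sign persists until blow-up. On the exceptional line this mode is not excited, and we construct solutions which pass through the resonance, like the canards of slow-fast systems \cite{BCDD}.

Section 2 contains notation and lemmas. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5, respectively.

\section{Notations, preliminaries and useful lemmas}

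\subsection{Notations and preliminaries}

For a point $(x,t)$ we write $r=|x|$, $\al=t+r$ and $\be=t-r$. Primes mark the same quantities at a point of integration. We put $\Omega=\{t>0,\ \be\ne0\}$ and
\begin{gather*}
w=\LR{\al}^{-1}\LR{\be}^{-1/2},\qquad H=\al^{-1}|\be|^{-1/2},\\
Z=r^{-1}(|\be|^{-1/2}-\al^{-1/2}),\qquad P=\al^{-3/2}|\be|^{-1/4}t^{-1/4}.
\end{gather*}
Here $Z$ is the free wave with data $(0,|x|^{-5/2})$, and $\min\{1,t/r\}H\le Z\le2H$. Positive constants $c,C$ never depend on $\e$, and $a\asymp b$ means $cb\le a\le Cb$. The symbol $o(1)$ refers to $\e\to0$ and is uniform on the set in question. We write $W=V*u^2$ and $a_\pm=\max\{\pm a,0\}$. The \emph{mass} of a set at time $t$ is the integral of $u(\cdot,t)^2$ over its section.

Let $u^0$ be the free wave with data $(u_0,u_1)$. The integral equation is
\begin{equation}\label{IE}
u=\e u^0+L(Wu),\quad LF(x,t)=\int_0^t\frac{t-s}{4\pi}\int_{S^2}F(x+(t-s)\om,s)\,d\om ds.
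\end{equation}
The operator $L$ preserves positivity. The identity
\[
\int_{S^2}b(|x+t\om|)\,d\om=\frac{2\pi}{rt}\int_{|\be|}^\al\la b(\la)\,d\la
\]
gives, for radial $F$,
\begin{equation}\label{rad}
rLF=\frac14\int_{|\be|}^\al\int_{-\al'}^\be r'F\,d\be'd\al'.
\end{equation}
With Kirchhoff's formula it gives
\begin{equation}\label{free}
|u^0|\le Cw,\qquad|U^0|\le CH,\qquad\lim_{\rho\to\I}\sup_{|\be|\ge\rho}|u^0-U^0|/H=0.
\end{equation}
For $m\equiv1$ it gives $W_1=\frac{2\pi}{rt}\log\frac{\al}{|\be|}$, so that
\begin{equation}\label{W1}
W_1\le C\al^{-7/4}|\be|^{-1/4},\qquad(1+\log(\al/t))W_1\le CP.
\end{equation}
We use the following estimate from \cite[Proposition 3.1]{TW}:
\begin{equation}\label{TWest}
V*w^2\le C\LR{\al}^{-7/4}\LR{\be}^{-1/4}\log(2+\al).
\end{equation}
By \eqref{rad} it implies
\begin{equation}\label{strip}
L((V*w^2)w)\le\frac Cr\int_{|\be|}^\al\frac{\log(2+\al')}{\LR{\al'}^{3/2}}\,d\al'\le Cw\qquad\text{for }|\be|\le2.
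\end{equation}

On bounded time intervals $w\asymp\LR{x}^{-3/2}$, and by \eqref{TWest} the equation \eqref{IE} is a Volterra equation with a locally Lipschitz nonlinearity in the norm $\sup_x\LR{x}^{3/2}|u|$. Hence solutions exist locally, are unique, depend continuously on the data in $Y$, and can be continued while this norm is bounded. Also $(u-\e u^0)/w\to0$ as $|x|\to\I$, locally uniformly in $t$. This justifies the continuity arguments below. Finally, $W$ is nonnegative and locally bounded, so iteration gives, for any measurable set $G$,
\begin{equation}\label{pos}
u=v+L(1_GWu)\text{ and }v\ge0\text{ on }G\quad\Longrightarrow\quad u\ge v\text{ on }G.
\end{equation}

\subsection{Useful lemmas}

\begin{lem}\label{loc}
Let $G\subset\Omega$ be rotation invariant, and let $G(\al')$ be the set of values of $\be'/\al'$ on $G$ for given $\al'$. Then
\[
L(1_GPH)\le\frac Cr\int_{|\be|}^\al|G(\al')|^{1/4}(\al')^{-3/2}\,d\al'.
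\]
In particular $L(PH)\le CZ$. For $\La>1$, the points outside the compact set
\[
\Sigma_\La(\be)=\{|\be'|\ge|\be|/\La,\ t'\ge|\be|/\La,\ \al'\le\La|\be|\}\subset\Omega
\]
contribute at most $C\La^{-1/4}Z$ to $L(PH)(x,t)$.
\end{lem}

\begin{proof}
With $s=\be'/\al'$ we have
\begin{equation}\label{ray}
r'PH\,d\be'\le C(\al')^{-3/2}|s|^{-3/4}(1+s)^{-1/4}\,ds,
\end{equation}
and \eqref{rad} gives the first claim. The range $\al'>\La|\be|$ contributes at most $C\La^{-1/2}Z$. The other points outside $\Sigma_\La(\be)$ which occur in \eqref{rad} satisfy $|s|<1/\La$ or $1+s<2/\La$.
\end{proof}

\begin{lem}\label{shell}
Let $(x,t)\in\Omega$, $0<\eta\le1/2$, and $\varrho\ge0$ on $\R^3$. Put
\[
\mu_\ell(\om)=\int_{\la>0,\ |t-\la|\le\ell}\la^2\varrho(\la\om)\,d\la.
\]
Then $V*\varrho(x)\ge(1+\eta)^{-2}W_{\mu_{\eta|\be|}}(x,t)$. If $\varrho\le a^2H(\cdot,t)^2$, then
\[
V*\varrho(x)\le(1-\eta)^{-2}W_{\mu_{\eta|\be|}}(x,t)+Ca^2\log(1/\eta)P(x,t).
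\]
\end{lem}

\begin{proof}
If $|t-\la|\le\eta|\be|$, then $|\la\om-t\om|\le\eta|x-t\om|$. This gives the main terms. For the remaining part use \eqref{W1} for $W_1(x,\la)$, and $\la\al\le(t+\la)(r+\la)$. With $q=t-\la$, this part is at most
\[
Ca^2\al^{-7/4}\int_{|q|>\eta|\be|}\frac{dq}{|q|\,|q-\be|^{1/4}}\le Ca^2\log(1/\eta)\,\al^{-7/4}|\be|^{-1/4}.\qedhere
\]
\end{proof}

Let $\cH$ be the Banach space of continuous functions $U$ on $\Omega$, homogeneous of degree $-3/2$, such that $\|U\|=\sup|U|/H<\I$ and the limits $c_\pm[U]$ exist uniformly in $\om$. By homogeneity,
\begin{equation}\label{radiation}
r|\be|^{1/2}U(r\om,t)\to c_\pm[U](\om)\qquad\text{as }\be/t\to\pm0,
\end{equation}
uniformly in $\om$ and for $U$ in compact subsets of $\cH$.

\begin{lem}\label{hom}
{\rm(a)} $U^0\in\cH$. If $U\in\cH$, $m\in C(S^2)$ and $F=W_mU$, then $K_mU\in\cH$, $|K_mU|\le C\|m\|_\I\|U\|Z$, and
\begin{equation}\label{radon}
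c_\pm[K_mU](\om)=\frac1{4\pi}\int_{\om\cdot y\pm1>0}F(y,\om\cdot y\pm1)\,dy.
\end{equation}
{\rm(b)} Let $m\ge0$, and let $U\in\cH$ satisfy $0\le U\le a_1Z$ and $U-K_mU\ge a_0Z$ with $a_0>0$. Then $\|K_m^n\|\le C\vartheta^n$, where $C$ and $\vartheta<1$ depend only on $a_0$, $a_1$ and a bound for $\|m\|_\I$.
\end{lem}

\begin{proof}
(a) The bound follows from \eqref{W1} and Lemma \ref{loc}. If $F\in C_c(\Omega)$, then
\[
LF(x,t)=\frac1{4\pi}\int\frac{F(y,t-|x-y|)}{|x-y|}\,dy
\]
is continuous and has the uniform limits \eqref{radon}. By Lemma \ref{loc}, cutting off $W_mU$ outside a large compact subset of $\Omega$ changes $LF/H$ arbitrarily little, uniformly for $|\be|$ in a compact subset of $(0,\I)$. This proves the claims for $K_mU$. For $U^0$, cut off the data in Kirchhoff's formula in the same way.

(b) We have $U\ge a_0Z$ and $K_mU\le(1-a_0/a_1)U$. Now use the positivity of $K_m$ and the bound in (a).
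\end{proof}

Thus $\Phi$ is smooth on $\cO$, and \eqref{ODE} has a unique maximal solution. It is nonnegative and nondecreasing. The next lemma is our blow-up criterion.

\begin{lem}\label{crit}
Let $t_0+4\ell<T(\e)$ and $\Gamma=\{t\ge t_0,\ |x-x_0|\le t_0+4\ell-t\}$. Suppose that $u\ge b+L(1_\Gamma Wu)$ and $W\ge n(t)\ge0$ on $\Gamma$, where $b>0$. Then, with an absolute constant $C$,
\[
b\,\ell^{3/2}\Big(1+\ell\int_{t_0}^{t_0+\ell}n(t)\,dt\Big)\le C.
\]
\end{lem}

\begin{proof}
By \eqref{pos}, $u\ge b$ on $\Gamma$. Let $y(t)$ be the minimum of $u(\cdot,t)$ on $\Gamma$. For $t\le t_0+3\ell$ the section of $\Gamma$ is a ball of radius at least $\ell$, so $W\ge\ell y^2$ on it. For $t_0+2\ell\le t\le t_0+3\ell$ we obtain
\[
y(t)\ge b_1+\ell\int_{t_0+2\ell}^t(t-s)y(s)^3ds,\qquad b_1=b+b\ell\int_{t_0}^{t_0+\ell}n(s)\,ds.
\]
The solution of $y''=\ell y^3$ with data $(b_1,0)$ blows up after time $C/(b_1\sqrt\ell)$. This time must exceed $\ell$.
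\end{proof}

\section{Lower bound of the lifespan}

For given $\tau_1>0$ we put
\[
T_1=\exp(\tau_1/\e^2),\qquad\si(q)=\min\{\e^2(\log|q|)_+,\tau_1\},\qquad\si=\si(\be).
\]

\subsection{Estimate for the convolution term}

\begin{lem}\label{conv}
Let $s\mapsto\mathcal U_s\in\cH$ be continuous on $[0,\tau_1]$, let
$m(\tau)=\int_0^\tau(c_+[\mathcal U_s]^2+c_-[\mathcal U_s]^2)\,ds$,
and let $\bar H\asymp H$. For each small $\e$, let $u$ be a continuous function on $\{t\le T_\e\}$ with $T_\e\le T_1$ and $|u|\le C\e w$. For $\tau>0$ define, with suprema over $0<t\le T_\e$,
\begin{align*}
E(\tau)&=\lim_{\rho\to\I}\limsup_{\e\to0}\sup_{|\be|\ge\rho,\ \si\le\tau}|\e^{-1}u-\mathcal U_\si|/\bar H,\\
D(\tau)&=\limsup_{\e\to0}\sup_{\si\le\tau}|V*u^2-W_{m(\si)}|/P.
\end{align*}
Then $D(\tau)\le C\int_0^\tau E(s)\,ds$.
\end{lem}

\begin{proof}
Let $E_\e(\tau)$ be the supremum in the definition of $E$ with $\rho=1/\e$. It is bounded, and $\limsup E_\e\le E$. Fix a point with $\si\le\tau$ and apply Lemma \ref{shell} to $\varrho=u^2$ with $\eta=\e$. Put $\ell=\e\min\{|\be|,t\}$ and $q=t-\la$.

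The ranges $|q|\le1/\e$ and $\ell\le|q|\le\e|\be|$ contribute at most $o(1)+C\e^2\log(\al/t)$ to $\mu_{\e|\be|}$. For $1/\e\le\pm q\le\ell$, \eqref{radiation} gives
\[
\big|\la^2u^2-\e^2|q|^{-1}c_\pm[\mathcal U_{\si(q)}]^2\big|\le\e^2|q|^{-1}\{CE_\e(\si(q))+o(1)\},
\]
and $\e^2d|q|/|q|=d\si(q)$ there. Finally $0\le\si(\be)-\si(\ell)\le\e^2\log(\al/\e t)$. Therefore
\[
|\mu_{\e|\be|}-m(\si)|\le C\int_0^\tau E_\e(s)\,ds+o(1)(1+\log(\al/t)).
\]
The claim follows from Lemma \ref{shell}, \eqref{W1} and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The theorem is contained in the following description of the solution.

\begin{prop}\label{asym}
Let $0<\tau_1<\tau_*$. Then $T(\e)>T_1$ for small $\e$. For $t\le T_1$ we have $|u|\le C\e w$, $W=W_{m(\si)}+o(1)P$, and
\[
u=\e U_{m(\si)}+o(1)\e H\qquad\text{where }|\be|\ge1/\e.
\]
\end{prop}

\begin{proof}
Put $\bar m=m(\tau_1)$ and $\bar H=\sum_{n\ge0}K_{\bar m}^nH$. Then $\bar H\asymp H$, and
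\begin{equation}\label{contr}
L(W_{m(s)}\bar H)\le K_{\bar m}\bar H=\bar H-H\le\vartheta\bar H\qquad(0\le s\le\tau_1)
\end{equation}
for some $\vartheta<1$. Let $N$ be a large constant. Let $T_\e\le T_1$ be the largest time up to which the solution exists and satisfies $|u-\e u^0|\le N\e w$. We apply Lemma \ref{conv} with $\mathcal U_s=U_{m(s)}$. Since $E$ is bounded, $W\le CP$.

Let $0<\tau<\tau'$. Fix a point with $|\be|\ge\rho$ and $\si\le\tau$, and freeze $m_0=m(\si(\be))$. Then
\[
\e^{-1}u-U_{m_0}=u^0-U^0+L\big[(W-W_{m_0})\e^{-1}u+W_{m_0}(\e^{-1}u-U_{m_0})\big].
\]
The bracket is $O(PH)$, so its part outside $\Sigma_\La(\be)$ contributes $O(\La^{-1/4})H$. On $\Sigma_\La(\be)$ we have $|\be'|\ge\rho/\La$ and $|\si(\be')-\si(\be)|\le\e^2\log\La$. We use \eqref{free} and \eqref{contr}, and let $\e\to0$, $\rho\to\I$, $\La\to\I$ in this order. This gives
\[
E(\tau)\le\vartheta E(\tau')+CD(\tau')\le\vartheta E(\tau')+C\int_0^{\tau'}E(s)\,ds.
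\]
As $E$ is nondecreasing, passing to right limits gives $E(\tau)\le E(\tau+0)\le C\int_0^\tau E$. By Gronwall's inequality, $E=D=0$.

It remains to show that $T_\e=T_1$. We now know that $W\le W_{\bar m}+o(1)P$. By \eqref{IE} and \eqref{contr},
\[
\sup|u|/\bar H\le\e\sup|u^0|/H+(\vartheta+o(1))\sup|u|/\bar H.
\]
Thus, for small $\e$, we have $|u-\e u^0|\le C_0\e w$ where $|\be|\ge1$, with $C_0$ independent of $N$. Where $|\be|\le1$, \eqref{strip} gives $|u-\e u^0|\le C\e^3w$. If we choose $N=2C_0$, then $T_\e=T_1$ by continuity.
\end{proof}

\section{Upper bound of the lifespan}

\subsection{Iteration argument}

We first show that a large mass near the light cone leaves little slow time before blow-up. Let $S(R)\in[0,\I]$ be the infimum of the mass of $\{|\be|\le R\}$ over the times $4R\le t<T(\e)$.

\begin{prop}\label{ext}
Suppose that $u^0\ge c_0Z$ for $\be\le-R_0$, with $c_0,R_0>0$. Then, for small $\e$ and all $R\ge R_0$,
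\[
\log T(\e)\le\log(9R)+\frac C{\e^2(1+S(R))}.
\]
\end{prop}

\begin{proof}
The set $\{\be\le-R_0\}$ contains the backward light cones of its points. Hence $u\ge c_0\e Z$ on it, by \eqref{pos}. Assume $9R<T(\e)$. On the set where $-3R\le\be'\le-2R$ and $11R\le\al'\le12R$ we have
\[
4R\le t'\le5R,\qquad r'u\ge c\e R^{-1/2},\qquad W\ge S(R)/(13R)^2.
\]
So \eqref{rad} gives, for $-2R\le\be\le-R$ and $t\ge8R$,
\[
u\ge c\e(1+S(R))r^{-1}R^{-1/2}+L(1_{t'\ge8R}Wu).
\]
This has two consequences. First, $S(2R)\ge S(R)+c_1\e^2(1+S(R))^2$. Second, Lemma \ref{crit} with $t_0=8R$, $|x_0|=19R/2$ and $\ell=R/16$ gives $\e(1+S(R))\le C$.

Put $y_j=1+S(2^jR)$. As long as $9\cdot2^jR<T(\e)$, we have $c_1\e^2y_j\le1$ and
\[
\frac1{y_{j+1}}\le\frac1{y_j(1+c_1\e^2y_j)}\le\frac1{y_j}-\frac{c_1\e^2}2.
\]
There are at most $2/(c_1\e^2y_0)$ such indices $j\ge0$.
\end{proof}

In the rest of this section the assumptions of Theorem \ref{thm2} hold. Then $u\ge0$, $U^0\asymp Z$, and Proposition \ref{ext} applies. Together with Theorem \ref{thm1} it shows that $\tau_*<\I$.

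\begin{lem}\label{unb}
$\|\Phi(m(\tau))\|_\I$ is unbounded as $\tau\to\tau_*$.
\end{lem}

\begin{proof}
Suppose it is bounded. Then $m(\tau)$ converges in $C(S^2)$ to some $m_*$. Put $U=U_{m(\tau)}\ge0$ and $F=W_{m(\tau)}U\ge0$. We claim that $\|U\|$ is bounded uniformly in $\tau$. Granting this, $U=U^0+K_{m(\tau)}U\le CZ$. Lemma \ref{hom}(b) then gives $m_*\in\cO$, which contradicts the maximality of $\tau_*$.

By \eqref{radon} and homogeneity, $\int F(y,\om\cdot y+q)\,dy\le C|q|^{-1/2}$ for $q\ne0$. Integrating in $q$ and using homogeneity again, we get
\begin{equation}\label{L1}
\int_{|z|\le\rho}F(z,1)\,dz\le C_\rho\qquad\text{for every }\rho.
\end{equation}
By Lemma \ref{loc},
\[
\|U\|\le C+C\La^{-1/4}\|U\|+C\sup_{\Sigma_\La(1)}U/H.
\]
Fixing a large $\La$, we find a compact set $X\subset\{|x|\ne1\}$ such that $\|U\|\le C+C\sup_{x\in X}LF(x,1)$.

For $x\in X$ we split the integral over $(s,\om)$ in \eqref{IE} into three parts. The points outside $\Sigma_{\La'}(\be)$ contribute at most $C(\La')^{-1/4}\|U\|$. Among the others, those with $1-s<\eta$ or $|1+x\cdot\om|<\eta$ have measure $O(\eta)$ and contribute at most $C_{\La'}\eta\|U\|$. On the rest we substitute $z=(x+(1-s)\om)/s$. This map is at most two-to-one, because $|sz-x|^2=(1-s)^2$ is a nontrivial quadratic equation for $s$. Its Jacobian is $(1-s)^2s^{-4}|1+x\cdot\om|\ge\eta^3$. By homogeneity and \eqref{L1}, the third part is at most $C_{\La',\eta}$. Choosing $\La'$ large and then $\eta$ small, we obtain $\|U\|\le C+\frac12\|U\|$.
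\end{proof}

Let $\mu_\ell$ be as in Lemma \ref{shell}, for $\varrho=u(\cdot,t)^2$. We say that $(\tau,m)\in[0,\I)\times C(S^2)$ is \emph{attained} if, with $R=\exp(\tau/\e^2)$,
\[
\mu_R(\om)\ge m(\om)-o(1)\qquad\text{for }\om\in S^2,\ R/\e\le t<T(\e).
\]
The pair $(0,0)$ is attained. For fixed $\tau$, the property is preserved by decreasing $m$, by finite maxima and by uniform limits.

\begin{lem}\label{step}
If $(\tau,m)$ is attained and $0\le m\in\cO$, then $(\tau+d,m+d\Phi(m))$ is attained for every $d>0$.
\end{lem}

\begin{proof}
Lemma \ref{shell} with $\eta=\e$ gives $W\ge W_m-o(1)P$ where $t,|\be|\ge R/\e$. Put $U^{(n)}=\sum_{j\le n}K_m^jU^0\ge0$. We claim that, for each fixed $n$,
\[
\e^{-1}u\ge U^{(n)}-o(1)H\qquad\text{where }|\be|\ge R\e^{-n-1}.
\]
For $n=0$ this follows from \eqref{free}. The induction step follows from $u\ge\e u^0+L(1_{\Sigma_{1/\e}(\be)}Wu)$ and Lemma \ref{loc}.

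Let $R'=R\exp(d/\e^2)$ and $t\ge R'/\e$. By \eqref{radiation}, the range $R\e^{-n-1}\le|t-\la|\le R'$ contributes at least $d(c_+[U^{(n)}]^2+c_-[U^{(n)}]^2)-o(1)$ to $\mu_{R'}-\mu_R$. Now let $n\to\I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $0<\ka<1$, $d>0$ and $\tau_1<\tau_*$. Since $g$ is positive and continuous, there is a neighbourhood $\mathcal N$ of the identity in $SO(3)$ such that $g\ge\ka g\circ Q$ for $Q\in\mathcal N$. Then $U^0\ge\ka U^0\circ Q$, with $Q$ acting on $x$. The set $\cO$ is rotation invariant, and the Neumann series gives
\[
\Phi(m\circ Q)\ge\ka^2\Phi(m)\circ Q\qquad(0\le m\in\cO,\ Q\in\mathcal N).
\]
By Lemma \ref{step}, if $(\tau,m\circ Q)$ is attained, then so is $(\tau+s/\ka^2,(m+s\Phi(m))\circ Q)$ for every $s>0$.

The Euler polygons of \eqref{ODE} converge on $[0,\tau_1]$. Hence $(\tau_1/\ka^2,m(\tau_1)\circ Q)$ is attained. One more step shows that $(\tau_2,d\,\Phi(m(\tau_1))\circ Q)$ is attained, where $\tau_2=(\tau_1+d)/\ka^2$.

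We can choose finitely many $Q\in\mathcal N$ such that $\max_Q\Phi(m(\tau_1))\circ Q\ge\frac12\|\Phi(m(\tau_1))\|_\I$ on a spherical cap whose area depends only on $\mathcal N$. Therefore
\[
S(\e^{-1}\exp(\tau_2/\e^2))\ge c_\ka d\,\|\Phi(m(\tau_1))\|_\I-o(1),
\]
with $c_\ka>0$ independent of $\tau_1$. Proposition \ref{ext} yields
\[
\limsup_{\e\to0}\e^2\log T(\e)\le\frac{\tau_*+d}{\ka^2}+\frac C{c_\ka d\,\|\Phi(m(\tau_1))\|_\I}.
\]
By Lemma \ref{unb} the last term can be made arbitrarily small. We then let $d\to0$ and $\ka\to1$, and use Theorem \ref{thm1}.\qed

\section{Lifespan for radial data of arbitrary sign}

\subsection{The reduced equation}

We write $W^M$ for $W_m$ with $m\equiv M/4\pi$. With $\sin\theta=\min\{r,t\}/\max\{r,t\}$ we have $W^M=Mp(\theta)/\max\{r,t\}^2$. Since $p$ is integrable, solutions of \eqref{hk} belong to $C^1[0,\pi/2]$. Given solutions $h,k$ with $h(0)=0$, define $U\in\cH$ by
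\begin{equation}\label{prof}
rU=\frac{h(\theta)}{\sqrt t\cos\theta}\quad(\be>0),\qquad rU=\frac{k(\theta)}{\sqrt r\cos\theta}\quad(\be<0).
\end{equation}
Then $c_+[U]=h(\pi/2)/\sqrt2$ and $c_-[U]=k(\pi/2)/\sqrt2$, and the data of $U$ are $(k(0)r^{-3/2},k'(0)r^{-5/2})$. A direct computation turns \eqref{hk} into $4\p_\al\p_\be(rU)=W^MrU$ for $\be\ne0$. It also gives
\[
\p_\al(rU)=\frac{t^{-3/2}}{2(1+\sin\theta)}\Big(h'-\frac{\cos\theta}{2(1+\sin\theta)}h\Big)\qquad(\be>0),
\]
and the same formula with $(r,k)$ in place of $(t,h)$ for $\be<0$. If $h'(\pi/2)=k'(\pi/2)$, then $\p_\al(rU)$ is continuous across the cone, with
\begin{equation}\label{flux0}
\p_\al(rU)|_{\be=0}=2^{-1/2}k'(\pi/2)\al^{-3/2}.
\end{equation}
In this case, integration in $\be$ and then in $\al$ shows that $U-L(W^MU)$ is the free wave with the data of $U$.

By Sturm--Liouville theory,
\begin{equation}\label{Mstar}
M_*=\min_{h(0)=0}\frac{\int_0^{\pi/2}((h')^2-h^2/4)\,d\theta}{\int_0^{\pi/2}ph^2\,d\theta}>0.
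\end{equation}
Moreover $h_M>0$ on $(0,\pi/2]$ for $M\le M_*$, and $h_M'(\pi/2)>0$ for $M<M_*$. For $0\le M<M_*$, let $U^M$ be \eqref{prof} with
\begin{equation}\label{UM}
k=k_M,\qquad h=\frac{k_M'(\pi/2)}{h_M'(\pi/2)}h_M.
\end{equation}
Then $U^M=U^0+L(W^MU^M)$. Variation of constants gives
\begin{equation}\label{voc}
k_M(\theta)=A\cos\frac\theta2+2B\sin\frac\theta2+2M\int_0^\theta\sin\frac{\theta-s}2\,p(s)k_M(s)\,ds.
\end{equation}
For $(A,B)=(0,1)$ this shows that $k_M\asymp\theta$ and $k_M'(\pi/2)>0$, so $U^M\asymp Z$. Hence $M/4\pi\in\cO$ for $0\le M<M_*$, by Lemma \ref{hom}(b).

Let $U_*$ be \eqref{prof} with $h=h_{M_*}$ and $k=0$. Then
\[
U_*=L(W^{M_*}U_*),\qquad U_*\asymp H\asymp Z\quad(\be>0),\qquad U_*=0\quad(\be<0).
\]
In particular $M_*/4\pi\notin\cO$. So the solution of \eqref{ODE} is $m=M(\tau)/4\pi$, where $dM/d\tau=2\pi(h^2+k^2)(\pi/2)>0$ with $h,k$ from \eqref{UM}, and it exists until $M$ reaches $M_*$. This proves \eqref{formula}.

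\subsection{Growth of the resonant mode}

The solution $u$ is radial. We regard $\psi=ru$ as a function of $(\al,\be)$. By \eqref{rad},
\begin{equation}\label{J}
J:=\p_\al\psi=\e j(\al)+\frac14\int_{-\al}^\be W\psi\,d\be',\qquad j(r)=\tfrac12\{(ru_0)'+ru_1\}.
\end{equation}
Here $\al^{3/2}j(\al)$ is bounded, and converges as $\al\to\I$ to the corresponding constant for $U^0$. For $\be\ge\rho>0$ we have
\begin{equation}\label{restart}
u=\frac1r\int_\be^\al J(\al',\rho)\,d\al'+L(1_{\be'\ge\rho}Wu).
\end{equation}
By \eqref{pos} and \eqref{J},
\begin{equation}\label{sign}
J(\cdot,\rho)\ge0\text{ on }[\rho,\al_1]\quad\Longrightarrow\quad\psi\ge0,\ J\ge0\text{ on }\{\be\ge\rho,\ \al\le\al_1\}.
\end{equation}
In that region $\psi$ is nondecreasing along the outgoing rays $\be=$ const.

\begin{lem}\label{growth}
Let $\nu,\rho,b>0$. Suppose that, for $\rho\le t\le\bar t$, the mass of $\{|\be|\le\rho\}$ is at least $M_*+\nu$, and $J\ge b\rho^{1/2}\al^{-2}$ on the ray $\be=\rho$. Then
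\[
u\ge cb(\be/\rho)^\ga H\qquad\text{for }\be\ge\rho,\ t\le\bar t,
\]
where $c,\ga>0$ depend only on $\nu$.
\end{lem}

\begin{proof}
By \eqref{restart} and \eqref{sign}, $u\ge2b(\rho/\be)^{1/2}H$. Fix a large $\La=\La(\nu)$. By Lemma \ref{shell}, $W\ge(1+\nu/2M_*)W^{M_*}$ for $\be\ge\La\rho$. By Lemma \ref{loc}, for $\be\ge\La^2\rho$,
\[
L(1_{\be/\La\le\be'\le(1-1/\La)\be}WU_*)\ge\Big(1+\frac\nu{2M_*}\Big)(1-C\La^{-1/4})U_*=:\La^\ga U_*,
\]
and $\ga>0$ if $\La$ is large. The bound $u\ge cb(\be/\rho)^\ga U_*$ holds for $\rho\le\be\le\La^2\rho$ with a small $c$. By \eqref{restart} and the last display, it holds at $\be\ge\La^2\rho$ as soon as it holds for $\rho\le\be'\le(1-1/\La)\be$. Induction completes the proof.
\end{proof}

\begin{prop}\label{res}
Let $k_{M_*}'(\pi/2)>0$ and $\tau_2>\tau_*$. Suppose that $T(\e)>\exp(\tau_2/\e^2)$ along a sequence $\e\to0$. Then there are constants $c,C,\nu>0$ and, for small $\e$ in the sequence, numbers $t_1=o(T(\e))$ and $0<R\le\e t_1$ with the following properties.
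\begin{itemize}
\item[(A)] For $t\le t_1$ we have $W\le CP$ and $|u|\le CH$. Moreover $|u|\le C\e H$ where $\be\le R$, and $\psi,J\ge0$ where $\be\ge R$.
\item[(B)] At time $t_1$ the mass of $\{|\be|\le t_1\}$ is at most $C$.
\item[(C)] For $t_1/20\le t\le t_1$ the mass of $\{|\be|\le t_1/20\}$ is at least $M_*+2\nu$.
\item[(D)] At time $t=t_1/20$ we have $\int_0^{t-R}\psi\,dr\ge ct_1^{1/2}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\de>0$ be small, with $\sqrt\de<\tau_2-\tau_*$. Choose $\tau_1<\tau_*$ such that $M_1:=M(\tau_1)\ge M_*-\de^2$. In Steps 1--3 the constants $c,C$ are independent of $\de$ and $\tau_1$, while $C_1$ may depend on them. Put
\begin{gather*}
R=\e T_1,\qquad v=\e u^0+L(1_{t'\le T_1}Wu),\qquad N=1+\sup_{0\le M<M_*}\sup_{\be<0}|U^M|/H,\\
\cM(t)=4\pi\int_0^{t-R}\psi^2dr,\qquad I(t)=t^{-1/2}\int_0^{t-R}\psi\,dr\le\cM(t)^{1/2}.
\end{gather*}
The number $N$ is finite, because only $k_M$ enters it. Let $t_1\le T_1\exp(\sqrt\de/\e^2)$ be the largest time up to which
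\begin{equation}\label{boot}
\begin{aligned}
&|u|\le N\e H\quad(\be\le-R),&\qquad&|u-v|\le\e^{5/4}w\quad(|\be|\le R),\\
&|u|\le\de^{1/4}H\quad(\be\ge R),&&\cM\le\de.
\end{aligned}
\end{equation}
By Proposition \ref{asym}, $t_1>T_1$ and $\cM(T_1)=o(1)$. All estimates below are for $t\le t_1$.

\smallskip\noindent{\bf Step 1.} We show that
\begin{equation}\label{pot}
W\le CP,\qquad\text{and}\quad|W-W^{M_1}|\le C\sqrt\de\,P\quad\text{where }|\be|\ge R.
\end{equation}
For $t\le T_1$ this follows from Proposition \ref{asym}. Let $t\ge T_1$. Lemma \ref{loc} and \eqref{strip} give $|v|\le C_1\e w$. If $\e^{-2}\le|\be|\le R$, then $\Sigma_{1/\e}(\be)\subset\{|\be'|\ge1/\e,\ t'\le T_1\}$. For such $\be$, Proposition \ref{asym} and Lemma \ref{loc} give $v=\e U^{M(\si)}+o(1)\e H$. By \eqref{radiation} and \eqref{boot},
\begin{equation}\label{stored}
\text{the mass of }\{|\be|\le R\}\text{ is }M_1+o(1)\quad\text{for }T_1\le t\le t_1.
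\end{equation}
We apply Lemma \ref{shell} separately to three parts of $u^2$. The part on $|\be'|\le R$, with $\eta=\e$, contributes at most $CP$, and contributes $W^{M_1}+o(1)P$ where $|\be|\ge R$. The part on $\be'\ge R$, with $\eta=1/2$, contributes at most $C\sqrt\de\,P$. The part on $\be'\le-R$ has
\[
\mu_{|\be|/2}\le N^2\e^2\{\log(t/R)+\log(\al/t)\},
\]
so by \eqref{W1} it also contributes at most $C\sqrt\de\,P$. This proves \eqref{pot}.

\smallskip\noindent{\bf Step 2.} We treat the region $\be\le R$. Let $y(s)$ be the supremum of $|\e^{-1}u-U^{M_1}|/H$ over $\be\le-R$, $\be/\al\le s$. On the backward cone of such a point we have $\be'\le-R$ and $\be'/\al'\le\be/\al$. By \eqref{free}, \eqref{ray} and \eqref{pot},
\[
y(s)\le C\sqrt\de+C\int_{-1}^s|s'|^{-3/4}(1+s')^{-1/4}y(s')\,ds'.
\]
Hence $y\le C\sqrt\de$. For $|\be|\le R$ and $t\ge T_1$, Lemma \ref{loc} gives
\[
|u-v|\le C_1\e L(1_{\al'\ge T_1}PH)\le C_1\e r^{-1}T_1^{-1/2}\le C_1\e^{3/2}w.
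\]
This improves the first two bounds in \eqref{boot}.

Next we compare \eqref{J} at $\be=R$ with the same formula for $rU^{M_1}$. After division by $\e\al^{-3/2}$, the range $\be'\le-R$ contributes $O(\sqrt\de)$ to the difference. The range $|\be'|\le\min\{R,\e\al\}$ contributes $o(1)$, by \eqref{ray}. In the range $\e\al<|\be'|\le R$ we have $\al\le T_1$ and $|\be'|\ge\e R$, so it contributes $o(1)$ by Proposition \ref{asym}. For small $\de$ we have $k_{M_1}'(\pi/2)\ge c$, and so $U^{M_1}>0$ for $\be>0$. Thus $\p_\al(rU^{M_1})$ is larger at $\be=R$ than at $\be=0$, and \eqref{flux0} gives
\[
c\e\le\al^{3/2}J(\al,R)\le C_1\e.
\]

\smallskip\noindent{\bf Step 3.} We treat the region $\be\ge R$. By \eqref{restart} and \eqref{sign}, $J\ge0$ and $u\ge c\e Z$ there. Hence $\cM$ and $t^{1/2}I$ are nondecreasing, and $\de\ge\cM(t)\ge c\e^2\log(t/2R)$. For small $\de$ this gives $t_1<T_1\exp(\sqrt\de/\e^2)$.

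Let $\hat J(t)$ be the supremum of $\al^{3/2}J$ in this region up to time $t$. Then $u\le2\hat JZ$. By monotonicity, $\int_R^\be\psi(\al,\be')\,d\be'\le t^{1/2}I(t)$. We integrate \eqref{J} from $\be'=R$ and split the integral at $\be'=\eta\al$. Using $W\le CP$, we get
\[
\hat J\le C_1\e+C\eta^{1/4}\hat J+C\eta^{-1/4}\cM^{1/2}.
\]
With a small fixed $\eta$ this gives $\hat J\le C_1\e+C\cM^{1/2}$. So $u\le C\sqrt\de\,H$, which improves the third bound in \eqref{boot}. The maximality of $t_1$ now forces $\cM(t_1)=\de$. Properties (A) and (B) follow from the bounds obtained so far.

Furthermore,
\begin{equation}\label{dM}
t\cM'(t)=16\pi t\int_0^{t-R}\psi J\,dr\le C\hat JI\le C\cM+o(1).
\end{equation}
Hence $\cM(t_1/20)\ge c\de-o(1)\ge4\de^2$ for small $\de$. In particular $t_1/20>T_1$. Monotonicity and \eqref{stored} give (C) with $\nu=\de^2$.

\smallskip\noindent{\bf Step 4.} We fix $\de$ and $\tau_1$, and prove (D). Let $t_0\in(T_1,t_1/20)$ satisfy $\cM(t_0)=2\de^2$, and let $t_0\le s\le t_1/20$. For $t\ge s$ the mass of $\{|\be|\le s\}$ is at least $M_*+\de^2/2$, and so $W\ge c\al^{-2}$. The range $R\le\be'\le s$ in \eqref{J} gives $J(\al,2s)\ge cs^{1/2}I(s)\al^{-2}$. We apply Lemma \ref{growth} with $\rho=2s$ and compare with \eqref{boot} at $(x,t)=(0,t_1)$. This gives $I(s)\le C(s/t_1)^\ga$.

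By monotonicity we also have $I(s)\le(t_1/s)^{1/2}I(t_1/20)$. So \eqref{dM} yields, for every $\eta>0$,
\[
2\de^2\le C\int_{t_0}^{t_1/20}I(s)\frac{ds}s\le C\eta^\ga+C\eta^{-1/2}I(t_1/20).
\]
A small $\eta$ gives (D).
\end{proof}

\subsection{Proof of Theorem \ref{thm3} (i)}

Replacing $u$ by $-u$ if necessary, we assume $k_{M_*}'(\pi/2)>0$. If \eqref{main} fails, then Proposition \ref{res} applies, by Theorem \ref{thm1}. The scaling $u\mapsto t_1^{3/2}u(t_1x,t_1t)$ preserves the equation, masses, and bounds in terms of $H$ and $P$. We may therefore assume that $t_1=1$ and $R\le\e$, and that the lifespan tends to infinity. By (A) and \eqref{J}, for $t\le1$ we have $|J|\le C\al^{-3/2}$, and $|J|\le C\e\al^{-3/2}$ where $\be\le R$.

Let $\cM(t)$ be the mass of $\{\be\ge R\}$. For a large constant $K$, define $t_*\le1+K$ by
\[
\int_1^{t_*}(1+\cM(t))\,dt=K.
\]
Constants $C_K$ may depend on $K$, while $c,C$ do not. We reach a contradiction by bounding $K$.

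\smallskip\noindent{\bf Step 1.} For $1\le t\le t_*$ and $\be\le1/2$ put $z=\psi(\al,\be)-\psi(2-\be,\be)$. This is the change of $\psi$ along the outgoing ray since time $1$. We show that
\begin{equation}\label{z}
|z|\le C_K\e r^{-1/2}\quad(\be\le R),\qquad-C_K\e\le z\le C_K\quad(R\le\be\le1/2).
\end{equation}
By \eqref{J}, with $(\la,s)$ denoting radius and time,
\begin{equation}\label{zeq}
z=\int_{2-\be}^\al J(\al',2-\al')\,d\al'+\frac12\int_1^t\int_{s-\be}^{\al-s}W\psi\,d\la ds.
\end{equation}
Let $\zeta(t)=\sup_{\be\le R}r^{1/2}|z|$. While $\zeta\le1$, the part of $u^2$ on $\be\le R$ is at most $C_KH^2$, and by (A) and (B) it has $\mu_\ell\le C_K\log(2+\ell)$. By Lemma \ref{shell} it contributes at most $C_KP$ to $W$. By \eqref{W1}, the other part contributes at most $C\la^{-7/4}\int_0^{s-R}|\la-\la'|^{-1/4}\psi^2d\la'$. Hence
\[
\int_{s-\be}^\I W|s-\la|^{-1/2}\,d\la\le C_K(1+\cM(s))r^{-1/2}\qquad(1\le s\le t,\ \be\le1/2).
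\]
Now (A) and \eqref{zeq} give $\zeta(t)\le C_K\e+C_K\int_1^t(1+\cM)(\e+\zeta)\,ds$. By Gronwall's inequality and continuity, $\zeta\le C_K\e$ up to $t_*$.

On $R\le\be\le1/2$ we have $\psi_-\le z_-$, and $J_-\le C\e\al^{-3/2}$ everywhere at time $1$. So the same integral inequality holds for $\sup_{R\le\be\le1/2}z_-$. It also holds for $\sup_{R\le\be\le1/2}|z|$, with $\e$ replaced by $1$. This proves \eqref{z}.

\smallskip\noindent{\bf Step 2.} We show that, for small $\e$,
\begin{equation}\label{J14}
J(\al,1/4)\ge c\al^{-2}\qquad\text{up to time }t_*.
\end{equation}
By (C) and \eqref{z}, the mass of $\{|\be|\le1/20\}$ is at least $M_*+\nu$ for $1/20\le t\le t_*$. Hence $W\ge c\al^{-2}$ for these times. By (A), (D) and \eqref{z}, $\int_R^{1/20}\psi(\al,\be')\,d\be'\ge c$ for $\al\ge1/4$. Also $\psi_-\le C_K\e|\be|^{-1/2}$ for $\be\le1/4$. Let $\cM_2$ be the mass of $\{\be\ge1/2\}$. Lemma \ref{shell} and \eqref{z} give $W\le C_K(P+\cM_2)$ for $\be\le1/4$. Therefore \eqref{J} yields
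\begin{equation}\label{J14b}
J(\al,1/4)\ge c\al^{-2}-C_K\e-C_K\e\int_{-\al}^{1/4}\cM_2\Big(\frac{\al+\be'}2\Big)\frac{d\be'}{|\be'|^{1/2}}.
\end{equation}

Suppose that $J(\cdot,1/4)\ge0$ up to the time $t\le t_*$ of the point $(\al,1/4)$. By (A) this is true for $t\le1$. By \eqref{sign}, $\cM_2$ is nondecreasing up to time $t$, so
\[
\cM_2(s)\le16\int_s^{s+1/16}\cM_2(s')\,ds'\le C_K\qquad\text{for }s\le t-1/16.
\]
This bounds the part $\be'\le1/8$ of the integral in \eqref{J14b}. The part $\be'\ge1/8$ is bounded by the definition of $t_*$. As $\al\le2t_*$, we obtain \eqref{J14} at time $t$ for small $\e$. By continuity it holds up to $t_*$.

\smallskip\noindent{\bf Step 3.} By Lemma \ref{growth}, $u\ge c\be^\ga H$ for $\be\ge1/4$, $t\le t_*$. By \eqref{sign}, $\psi$ and $J$ are nonnegative on $\{\be\ge1/4,\ \al\le2t_*-1/4\}$.

Let $1\le s\le t_*$. The points with $7s/8\le\al\le9s/8$ and $s/4\le\be\le s/2$ have $t<s$, and there $W\psi\ge cs^{\ga-5/2}$. So $J(\al,s/2)\ge cs^{\ga-3/2}$ for these $\al$. On the cone $\Gamma=\{t\ge s,\ \al\le9s/8\}$, \eqref{restart} with $\rho=s/2$ gives
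\[
u\ge cs^{\ga-3/2}+L(1_\Gamma Wu).
\]
Also $W\ge\cM(t)/(2s)^2$ on $\Gamma$. Lemma \ref{crit} with $\ell=s/32$ yields
\[
s^\ga\Big(1+\frac1s\int_s^{33s/32}\cM(t)\,dt\Big)\le C\qquad(1\le s\le t_*).
\]
Thus $t_*\le C$ and $\int_1^{t_*}\cM\,dt\le C$, with $C$ independent of $K$. This is a contradiction for large $K$.\qed

\subsection{Proof of Theorem \ref{thm3} on the exceptional line}

Let $k=k_{M_*}$ satisfy $k'(\pi/2)=0$. It remains to prove that $\limsup\e^2\log T(\e)$ is finite, and to prove (ii).

\smallskip\noindent{\bf Step 1.} We prove blow-up. The form
\[
\mathcal Q(\phi)=\int_0^{\pi/2}\{(\phi')^2+(M_*p-\tfrac14)\phi^2\}\,d\theta
\]
is positive definite on $\{\phi(0)=0\}$. So $k$ minimizes it on $\{\phi(0)=A\}$, and $\mathcal Q(k)=-AB$. In particular $A\ne0$, and we may assume $A>0$.

We have $\int_0^{\pi/2}p\,d\theta=\pi^2/4$ and $\int_0^{\pi/2}p\sin^2\theta\,d\theta=\pi/2$. The choice $h=\sin\theta$ in \eqref{Mstar} gives $M_*\le3/8$. Take $\phi=1-\frac14\sin\theta$, for which $\phi^2\le1-\frac7{16}\sin^2\theta$. Then
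\[
-\frac BA\le\mathcal Q(\phi)\le\frac\pi{64}+\frac38\Big(\frac{\pi^2}4-\frac{7\pi}{32}\Big)-\frac14\Big(\frac\pi2-\frac12+\frac\pi{64}\Big)<0.44.
\]
Hence $A\cos(\theta/2)+2B\sin(\theta/2)>0$ on $[0,\pi/2]$, that is, $U^0\ge cH$ for $\be<0$. By \eqref{free}, Proposition \ref{ext} applies and gives $\limsup\e^2\log T(\e)<\I$. By \eqref{voc} we also have $k>0$ on $[0,\pi/2]$.

\smallskip\noindent{\bf Step 2.} To pass the resonance we solve backward in time. For radial $F$ put
\[
rL'F=\frac14\int_\al^\I\!\!\int_\be^\al r'F\,d\be'd\al',\qquad G(\xi)=\frac14\int_{|\xi|}^\I\!\int_{-\al'}^\xi r'F\,d\be'd\al'.
\]
Then $rL'F=rLF+G(\al)-G(\be)$. We have
\begin{equation}\label{adv}
L'(PH)\le C\al^{-3/2}=C(|\be|/\al)^{1/2}H.
\end{equation}
For $r\ge\al/4$ this follows from \eqref{ray}. For $r\le\al/4$ it follows from $r'PH\le C(\al')^{-7/4}\al^{-3/4}$.

Let $\bar H$ be \eqref{prof} for the pair $(h_{M_*},Nk)$, with $N$ so large that $c_-[\bar H]\ge2c_+[\bar H]$. Both derivatives vanish at $\pi/2$, and $\bar H\asymp H$. The function $\bar H-L'(W^{M_*}\bar H)$ is a homogeneous radial free wave. By \eqref{adv} it has the same limits $c_\pm$ as $\bar H$. So it equals $r^{-1}(c_\pm[\bar H]|\be|^{-1/2}-c_+[\bar H]\al^{-1/2})$ for $\pm\be>0$, and this is at least $cH$. Consequently
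\begin{equation}\label{contr2}
L'(W^{M_*}\bar H)\le\vartheta\bar H\qquad\text{for some }\vartheta<1.
\end{equation}

Let $\chi$ be smooth, with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $(-2,2)$. Let $F$ be radial and continuous on $\{t\le T_1\}$, and extend it by zero. Put
\[
\tilde LF=LF+r^{-1}\{(\chi G)(\al)-(\chi G)(\be)\}.
\]
Then $\tilde LF=L'F$ for $|\be|\ge2$. Suppose that $|F|\le\eta PH$, and that $|F|\le\eta$ for $\al\le1$. Direct integration gives $|G|+|\xi G'|\le C\eta|\xi|^{-1/2}$. Since $F$ vanishes for $t>T_1$, the left side is $o(|\xi|^{-1/2})$ as $|\xi|\to\I$. Hence $\tilde LF-LF$ is a free wave whose data have norm $O(\eta)$ in $Y$ and have the tail $(0,0)$. By Lemma \ref{loc} and \eqref{free}, $|\tilde LF|\le C\eta w$.

\smallskip\noindent{\bf Step 3.} We construct solutions with a longer lifespan. The zero $M_*$ of $h_M'(\pi/2)$ is simple, because $h_M\p_Mh_M'|_{\theta=\pi/2}=-\int_0^{\pi/2}ph_M^2\,d\theta$ at $M=M_*$. So the singularity in \eqref{UM} is removable, and $U^M$ continues smoothly past $M_*$. The solution $M(\tau)$ then continues to some $\tau_1>\tau_*$ with $\vartheta M(\tau_1)<M_*$. The number $\tau_1$ depends only on $(A,B)$.

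Take any radial data with the tail $(A,B)$, and put
\[
F_0=W^{M(\si)}U^{M(\si)},\qquad a=u^0+LF_0.
\]
The function $F_0$ is continuous and vanishes for $|\be|\le1$. By Lemma \ref{loc}, $|a|\le Cw$. By the same lemma and \eqref{free}, the function $\e a$ satisfies $E=0$ in Lemma \ref{conv}, with $\mathcal U_s=U^{M(s)}$. Hence $\e^2V*a^2=W^{M(\si)}+o(1)P$ for $t\le T_1$. Define
\[
\mathcal F(\varphi)=\e^2(V*(a+\varphi)^2)(a+\varphi)-F_0\qquad(t\le T_1).
\]
Since $M(\si)=o(1)$ for $|\be|\le1/\e$, we have $\mathcal F(0)=o(1)PH$. Also $\mathcal F(0)=O(\e^2)$ for $\al\le1$. So $\tilde L\mathcal F(0)=o(1)w$.

Let $\hat H=\bar H$ for $|\be|\ge2$ and $\hat H=cw$ for $|\be|<2$, with $c$ so small that $\hat H\le\bar H$. For radial continuous $\varphi$ on $\{t\le T_1\}$ and a large constant $\La$, put $\|\varphi\|_\La=\sup e^{-\La\si}|\varphi|/\hat H$. Lemma \ref{shell} and \eqref{W1} give
\[
\e^2V*(e^{\La\si}w^2)\le(C/\La+o(1))e^{\La\si}P\qquad(t\le T_1),
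\]
with $C$ independent of $\La$. On the ball $\|\varphi\|_\La\le e^{-\La\tau_1}$ it follows that
\[
|\mathcal F(\varphi_1)-\mathcal F(\varphi_2)|\le\|\varphi_1-\varphi_2\|_\La\{W^{M(\tau_1)}+(C/\La+o(1))P\}e^{\La\si}\bar H.
\]

We apply $\tilde L$ to this difference. Let first $|\be|\ge2$. At points with $|\be'|\le|\be|/\e$ we have $e^{\La\si(\be')}\le(1+o(1))e^{\La\si(\be)}$. Other points occur in $L'$ only if $\al>|\be|/\e$, and then \eqref{adv} gains a factor $\sqrt\e$. For $|\be|<2$ we use instead the bound $C_\La\e^2\|\varphi_1-\varphi_2\|_\La(V*w^2)w$ for the difference. By \eqref{TWest}, the corresponding $G$ and $G'$ are $O(\e^2)\|\varphi_1-\varphi_2\|_\La$. With \eqref{strip}, the result is $O(\e^2)\|\varphi_1-\varphi_2\|_\La w$.

By \eqref{contr2}, the Lipschitz constant of $\tilde L\mathcal F$ on the ball is therefore at most
\[
\vartheta M(\tau_1)/M_*+C/\La+o(1),
\]
which is less than $1$ for large $\La$ and small $\e$. So there is a fixed point $\varphi$, and $\|\varphi\|_\La=o(1)$. Step 2 applies to $\mathcal F(\varphi)$ with $\eta=o(1)$. Thus $u=\e(a+\varphi)$ solves \eqref{IE} up to time $T_1$, for radial data which have the tail $(A,B)$ and differ from the given data by $o(1)$ in $Y$.

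\smallskip\noindent{\bf Step 4.} The radial data with the tail $(A,B)$ form a closed affine subspace of $Y$. Let $\mathcal G_n$ be the set of those for which $T(\e)>\exp(\tau_1/\e^2)$ for some $\e<1/n$. It is open by continuous dependence, and dense by Step 3. By Baire's theorem, $\bigcap_n\mathcal G_n$ is a dense $G_\de$ set. On it, $\limsup\e^2\log T(\e)\ge\tau_1>\tau_*$.\qed

\end{document}
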